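# Vortex Wall-Crossing and 3d Seiberg-like Dualities with Two Adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang, Kim and Park proposed a duality between 3d $\mathcal N=2$ $U(N_c)$ and $U(3nN_f-N_c)$ theories with two adjoints and $W=\mathrm{Tr}(X^{n+1}+XY^2)$. We prove the corresponding identity of superconformal indices for all odd $n$ and all $N_c,N_f$. It follows from two exact results for the parent theory $W=\mathrm{Tr}\,XY^2$, whose adjoints carry a continuous fugacity: a factorization theorem, and a wall-crossing formula containing only monopole charges 1 and 2. These results also give a new family of identities between $U(N_c)$ and $U(2L-N_c)$ theories with mesonic superpotentials, and a $\mathbb Z_2$-twisted identity for even $n$.

## 1 Introduction

Four-dimensional SQCD with two adjoints has fixed points labelled by ADE superpotentials [1]. Brodie [2] proposed a dual for
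$$W_{D_{n+2}}=\mathrm{Tr}\,(X^{n+1}+XY^2),$$
and Hwang, Kim and Park [3] found its 3d version for odd $n$. The dual of $U(N_c)$ with $N_f$ flavors is $U(3nN_f-N_c)$ with mesons and with singlets of topological charges $\pm1$ and $\pm2$.

The evidence in [3] comes from the superconformal index and rests on two unproved statements. The first is that only certain poles, the *growing trees*, contribute to the index. The second is an identity between vortex partition functions, checked there to fourth order for small $n$ and $N_f$. Later work [4–6] derives further dualities from this one.

More is known for neighbouring theories. With one adjoint, the index was factorized in [7], and the 2d vortex identities were proved in [8] for both $\mathrm{Tr}\,X^{n+1}$ and $\tilde QX^lQ$. Vortex identities were related to wall-crossing in [9, 10]. Deconfinement gives the three-sphere identities for one adjoint [11, 12] and for two-node $D$-type quivers [13]. These methods treat one adjoint per gauge node.

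In this note we prove both statements of [3]. We first work in the $\widehat D$ theory, $W=\mathrm{Tr}\,XY^2$, and impose the remaining superpotential only at the end. A different choice in that last step, $\sum_\alpha\tilde Q_\alpha X^{l_\alpha}Q_\alpha$, gives identities that keep the continuous adjoint fugacity. To our knowledge these are new. They are two-adjoint analogues of the dualities in [8, 14].

Several tools are borrowed. We use wheel conditions in the sense of Feigin and Odesskii [15], and a residue recursion of Zamolodchikov type [16]. Related residue analyses appear in [17, 18]. Our wall-crossing formula concerns a Nekrasov sum with a square root of the adjoint hypermultiplet. Sums with fundamental or full adjoint matter were treated geometrically in [19, 20].

Our theorems are statements about indices, and do not by themselves establish an equivalence of infrared field theories. We make no claim about $E_7$ or the untwisted index for even $n$.

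The paper is organized as follows. Section 2 states the identities. Section 3 factorizes the index, and section 4 proves the wall-crossing formula. Section 5 classifies the Higgs vacua and completes the proof. The appendices contain two analytic lemmas and one summation.

## 2 $D$-type Theories and Their Dualities

### 2.1 The index

Let $q=x^2$ with $0<|x|<1$, and write $(y)_k=(y;q)_k$. A chiral multiplet contributes $\Gamma(y)=(q/y)_\infty/(y)_\infty$. We set $\mathrm{PE}[\sum n_iy_i]=\prod(1-y_i)^{-n_i}$. A bar inverts all fugacities.

The adjoints $X,Y$ have fugacities $u,v$, which include their $R$-charges. The term $\mathrm{Tr}\,XY^2$ imposes
$$uv^2=q,\qquad |u|,|v|<1 .$$
The flavors have fugacities $a_\alpha,b_\alpha$, with $\alpha=1,\dots,N_f$. A conjugate pair of chirals in flux $m$ contributes
$$\Pi(z,m;a,b)=\Big(\frac{x}{\sqrt{ab}}\Big)^{|m|}\frac{(qx^{|m|}z/a)_\infty\,(qx^{|m|}/bz)_\infty}{(ax^{|m|}/z)_\infty\,(bx^{|m|}z)_\infty}.$$
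With $N=N_c$, and with signs linear in the flux absorbed into $w$, the index [21, 22] is
$$I=\frac1{N!}\sum_{m\in\mathbb Z^N}w^{\sum m_j}\oint_{|z_j|=1}\prod_j\frac{dz_j}{2\pi iz_j}\,\mathcal Z(z,m),\tag{2.1}$$
$$\mathcal Z=[\Gamma(u)\Gamma(v)]^N\prod_{j,\alpha}\Pi(z_j,m_j;a_\alpha,b_\alpha)\prod_{i<j}\ \prod_{t=q,u,v}\Pi(z_i/z_j,m_i-m_j;t,t).$$
The factor with $t=q$ is the vector multiplet.

The minimal monopoles have fugacities $Vw^{\pm1}$, where
$$V=\gamma\,(v/x)^{N-1},\qquad \gamma=\prod_\alpha x/\sqrt{a_\alpha b_\alpha}.$$
We will see that (2.1) converges for
$$|a_\alpha|,|b_\alpha|<1,\qquad |V|<|w|<|V|^{-1}.\tag{2.2}$$
This domain is non-empty for every $N$, since $|u|$ may be taken close to 1. Elsewhere $I$ means the meromorphic continuation in $(v,a,b,w)$, which exists by Theorem 2. Some continuation is unavoidable, because the dual quarks of [3] have negative $R$-charge.

### 2.2 The dualities

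Define
$$\Omega(y)=\mathrm{PE}[\omega_1y+\omega_2y^2],\qquad \omega_1=\frac{(1+v)(1-uv)}{(1-q)(1-u)},\qquad\omega_2=\frac{u-q/u}{(1-q)(1-u^2)},$$
$$I_{\rm mon}=\prod_\pm\frac{\Omega(Vw^{\pm1})}{\Omega(uw^{\pm1}/V)}.$$
Theory A has index $I$. The gauge sector of theory B has index $\hat I$, given by (2.1) with data $(\hat N,\hat a,\hat b)$ and the same $u,v,w$. The sign of $\hat\gamma$ is fixed by $\hat V=u/V$. We set $\hat I=0$ if $\hat N<0$.

**Theorem 1.**

**(i)** *Let $v^2=u^n$ with $n\ge1$ and $v\notin u^{\mathbb Z}$. Put $\hat N=3nN_f-N_c$, $\hat a_\alpha=u^{2-n}/a_\alpha$ and $\hat b_\alpha=1/b_\alpha$. Then*
$$I=I_{\rm mon}\,\hat I\;\prod_{\alpha,\beta}\prod_{s=0}^{n-1}\prod_{t=0}^2\Gamma(a_\alpha b_\beta u^sv^t).$$

**(ii)** *Let $v$ be generic, and let $a_\alpha b_\alpha u^{l_\alpha}=q$ for positive integers $l_\alpha$ with sum $L$. Put $\hat N=2L-N_c$, $\hat a_\alpha=ub_\alpha/v$ and $\hat b_\alpha=va_\alpha/u$. Then*
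$$I=I_{\rm mon}\,\hat I .$$

*Both identities hold separately for each Higgs vacuum.*

In (i) the superpotential is $W_{D_{n+2}}$. For odd $n$ the condition $v\notin u^{\mathbb Z}$ is automatic, and
$$(1-q)\omega_1=\sum_{s=0}^{n-1}u^s+v+v^2,\qquad (1-q)\omega_2=u+u^3+\dots+u^{n-2}.$$
Therefore
$$I_{\rm mon}=\prod_\pm\Gamma(vVw^{\pm1})\,\Gamma(v^2Vw^{\pm1})\prod_{s=0}^{n-1}\Gamma(u^sVw^{\pm1})\prod_{j=0}^{(n-3)/2}\Gamma(u^{2j+1}V^2w^{\pm2}).$$
These are exactly the singlets $V^\pm_{s,t}$ and $W^\pm_j$ of [3], so (i) is the identity conjectured there.

For even $n$, part (i) applies to $v=-u^{n/2}$. This is the index twisted by the symmetry $Y\to-Y$. Now $(1-q)\omega_2=(u-u^n)/(1-u^2)$ is not a polynomial, so the charge-2 factor is an infinite tower.

In (ii) both theories have
$$W=\mathrm{Tr}\,XY^2+\sum_\alpha\tilde Q_\alpha X^{l_\alpha}Q_\alpha,$$
and we may take $V=(x/v)^{L-N_c+1}$. For $N_c\ge L$ the monopole factor is the index of $6(N_c-L)$ singlets:
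$$I_{\rm mon}=\prod_\pm\prod_{j=0}^{N_c-L-1}\Gamma(u^jVw^{\pm1})\,\Gamma(vu^jVw^{\pm1})\,\Gamma(u^{2j+1}V^2w^{\pm2}).$$
As in [14], the theory with $N_c>L$ has monopoles of non-positive $R$-charge, so the identity concerns its continued index.

## 3 Factorization of the Index

In this section $v$ and the flavor fugacities are generic. In particular, no non-zero power of $v$ lies in $q^{\mathbb Z}$.

### 3.1 The factorized index

Put $s_j=z_jx^{m_j}$ and $\tilde s_j=z_jx^{-m_j}$. Directly from the definition, the shift $s\to qs$ multiplies $\Pi$ by
$$\frac{x}{\sqrt{ab}}\,\frac{1-bs}{1-qs/a}.\tag{3.1}$$
The same formula holds for $\tilde s$. Hence $s_j\to qs_j$ multiplies $\mathcal Z$ by $F(s_j)\prod_{i\ne j}H(s_j/s_i)$, where
$$F(y)=\gamma\prod_\alpha\frac{1-b_\alpha y}{1-qy/a_\alpha},\qquad H(y)=\frac vx\,\frac{(1-qy)(1-uy)(1-vy)}{(1-y)(1-v^2y)(1-uvy)} .$$
Note that $H(y)H(1/qy)=1$. Iterating the shifts gives
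$$\mathcal Z\big|_{s=zq^d,\ \tilde s=zq^{\tilde d}}=\mathcal Z(z,0)\,R_d(z)\,R_{\tilde d}(z),\tag{3.2}$$
$$R_d(z)=\prod_j\prod_{k=0}^{d_j-1}F(q^kz_j)\ \prod_{i<j}\prod_{k=0}^{d_j-d_i-1}H(q^kz_j/z_i).$$
Products of negative length are read as $\prod_{k=0}^{-r-1}=1/\prod_{k=-r}^{-1}$.

A *diagram* $\lambda$ assigns to each flavor two columns of boxes,
$$a_\alpha u^i\quad(0\le i<h_\alpha),\qquad a_\alpha vu^i\quad(0\le i<h'_\alpha),\qquad h'_\alpha\le h_\alpha .$$
Attach integers $d_i$ to the first column and $e_i$ to the second. Call them *admissible* if they are non-negative, increase weakly up each column, and satisfy $d_i\le e_i$. We write $d$ for the whole collection and $|d|$ for its sum.

Let $\mathsf W$ be the sum of the boxes, and put
$$\Phi=\sum_\alpha(a_\alpha-q/b_\alpha),\qquad P=1-u-v+\frac qu+\frac qv-q=(1-u)(1-v+v^2).$$
Define
$$Z^\lambda_{\rm pert}=\mathrm{PE}\Big[\frac{\mathsf E(\mathsf W)}{1-q}\Big],\qquad \mathsf E(\mathsf W)=\overline{\mathsf W}\Phi-q\mathsf W\overline\Phi-P\,\mathsf W\overline{\mathsf W},$$
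$$Z^\lambda_{\rm vort}(w)=\sum_{d\ \rm admissible}R_d(\lambda)\,w^{|d|}.$$

**Theorem 2.** *In the domain (2.2),*
$$I=\sum_{|\lambda|=N}Z^\lambda_{\rm pert}\,Z^\lambda_{\rm vort}(w)\,Z^\lambda_{\rm vort}(w^{-1}).\tag{3.3}$$
*Each term continues meromorphically in $(v,a,b,w)$.*

The continuation is proved in appendix A.2. For the rest we need the following lemma.

**Lemma 3.** *Move each second column to $\rho_\alpha u^i$ with $\rho_\alpha$ generic. For every $d\in\mathbb Z^N$, the function $R_d$ is holomorphic near this configuration. Its limit as $\rho_\alpha\to a_\alpha v$ is finite, and vanishes unless $d$ is admissible.*

*Proof.* For generic $\rho$ the only singular factors are the poles $F(a_\alpha/q)$ and $H(u/q)$, and both occur in denominators. They make $R_d$ vanish if $d_0<0$ or if the integers decrease somewhere up a column. Assume that neither happens.

As $\rho\to av$, the pole of $H$ at $v/q$ gives a simple zero for each $i$ with $e_i<d_i$. The zero of $H$ at $1/v=uv/q$ gives a simple pole for each $i$ with $e_{i+1}<d_i$.

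The inequality $e_{i+1}<d_i$ forces both $e_i<d_i$ and $e_{i+1}<d_{i+1}$. So the pole at $i$ is cancelled by the zero at $i$, and the zero with the largest $i$ is left over. ∎

### 3.2 The sum over fluxes

Move each contour in (2.1) to $|s_j|=1$ through the radii $|z_j|=|x|^{-tm_j}$, $0\le t\le1$. No pole is crossed. Then
$$I=\frac1{N!}\oint\prod_j\frac{ds_j}{2\pi is_j}\,G(s),\qquad G(s)=\sum_mw^{\sum m_j}\mathcal Z(sx^{-m},m).$$

To justify the interchange of sum and integral, let $\nu(y)=\big|\log|y|/\log|q|\big|$. The ratio (3.1) tends geometrically to $(x/\sqrt{ab})^{\pm1}$ at $0$ and $\infty$. Hence
$$|\Pi|\le C\,|x/\sqrt{ab}|^{\nu(s)+\nu(\tilde s)}$$
at a fixed relative distance from the $q$-translates of the poles. Since $|v/x|>1$ and $\nu(s_i/s_j)\le\nu(s_i)+\nu(s_j)$, we obtain
$$|w^{\sum m_j}\mathcal Z|\le C\,\epsilon^{\sum_j(\nu(s_j)+\nu(\tilde s_j))},\qquad \epsilon=|V|\max(|w|,|w|^{-1})<1.\tag{3.4}$$

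Up to a monomial, a chiral multiplet contributes $(q/\tilde y)_\infty/(y)_\infty$, where $y$ and $\tilde y$ are its weights in $s$ and $\tilde s$. The denominators are thus independent of the flux. Define $J$ by
$$G(s)=J(s)\prod_{i\ne j}\frac{(s_i/s_j)_\infty}{(us_i/s_j)_\infty(vs_i/s_j)_\infty}\prod_{j,\alpha}\frac1{(a_\alpha/s_j)_\infty(b_\alpha s_j)_\infty}.\tag{3.5}$$

**Lemma 4.** *The function $J$ is symmetric and holomorphic on $(\mathbb C^*)^N$. It vanishes on wheels, that is, whenever three arguments equal $y,\ uy,\ uvy$ modulo $q^{\mathbb Z}$.*

*Proof.* After the denominators are cleared, the flux sum converges locally uniformly by (3.4) and the maximum principle.

We must show that it vanishes when $s_i/s_j\in q^{\mathbb Z}$. In that case exchanging $\tilde s_i$ and $\tilde s_j$ is an involution on fluxes that preserves $\sum m_j$. Terms with $\tilde s_i=\tilde s_j$ vanish because of the vector multiplet. If $\tilde s_i=q^r\tilde s_j$ with $r>0$, the shift equations show that the two paired terms have ratio
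$$\lim_{y\to1}\prod_{k=-r}^{r-1}H(q^ky)=\lim_{y\to1}\frac{H(y)}{H(1/y)}=-1 .$$
So the sum vanishes. By symmetry the zero at $s_i=s_j$ is double. Hence $J$ is holomorphic.

On a wheel, the weights $u\tilde s_1/\tilde s_2$, $v\tilde s_2/\tilde s_3$ and $v\tilde s_3/\tilde s_1$ are integer powers of $q$ with product $q$. One of them has a positive exponent, so its numerator $(q/\tilde y)_\infty$ vanishes. This holds for every flux. At a generic wheel the factors $(s_i/s_j)_\infty$ are non-zero, so $J=0$ there. ∎

### 3.3 The contributing poles

We shrink all contours together, using Lemma A of appendix A.1. Let $\mathcal C$ consist of the sets $\Lambda=\{z_jq^{d_j}\}$, where $z_j$ runs over the boxes of a diagram and $d$ is admissible.

Take $\Lambda\in\mathcal C$ and a further variable $y$ whose modulus does not exceed those in $\Lambda$. We must show that each pole in $y$ is simple and enlarges $\Lambda$ within $\mathcal C$.

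Such poles can come only from $(a/y)_\infty$, $(u\phi/y)_\infty$ and $(v\phi/y)_\infty$ with $\phi\in\Lambda$. Different flavors do not interfere, so consider one flavor. Call the classes $au^iq^{\mathbb Z}$ and $avu^iq^{\mathbb Z}$ *site $i$* of the first and second column. Multiplication by $u$ moves one site up. Multiplication by $v$ sends first-column site $i$ to second-column site $i$, and sends the latter to first-column site $i-1$.

Take the first-column residues first. They are simple. By Lemma 4, the restriction of $J$ then has the form
$$J=J'\prod_{\text{remaining }j}\ \prod_{i=1}^{h-1}\theta(s_j/avu^i),\qquad\theta(y)=(y)_\infty(q/y)_\infty .$$
Here $J'$ is holomorphic and still vanishes on wheels among its own arguments.

The theta functions remove the poles of $1/(v\phi/y)_\infty$ at the second-column sites $1,\dots,h-1$. At such a site they also leave a zero whenever the exponent of $y$ is less than $d_i$. Thus the second-column residues are simple as well.

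The possible poles in $y$ are the following.

1. **An occupied first-column site $i$.** The pole from below, or from $(a/y)_\infty$, is cancelled by the vector multiplet factor in (3.5). A pole from second-column site $i+1$ is cancelled by the wheel formed by $y$ and the second-column sites $i,i+1$.

2. **First-column site $-1$.** The pole from second-column site $0$ is cancelled by the wheel $(a/u,a,av)$. The theta functions are non-zero at both $a/u$ and $av$, so this zero belongs to $J'$.

3. **An occupied second-column site.** Only one pole remains, and the vector multiplet cancels it.

4. **First-column site $h$, or second-column site $h'<h$.** The pole is at most simple, and it occurs only for an admissible exponent.

5. **Second-column site $h'=h\ge1$.** Place the $h+1$ second-column variables at $\rho u^i$ modulo $q^{\mathbb Z}$. Consecutive pairs of them form wheels, so $J$ is divisible by $\prod_{i=0}^{h-1}\theta(s/\rho vu^{i+1})$ for each first-column variable $s$. Hence $J$ vanishes to order at least $h$ at $\rho=av$. The theta functions divided out above account for order $h-1$. So $J'=0$, and there is no pole.

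This verifies the hypothesis of Lemma A.

### 3.4 The residues

Each residue is an integral over a small torus whose relative radii can be chosen independently of $d$. So (3.4) bounds the residues and the remaining integrals. Let the radius in Lemma A tend to zero along $r_0|q|^k$, with $r_0$ generic. Only the sets with $N$ elements survive, and their sum converges absolutely.

By section 3.3, we may compute each residue by restricting to the two columns and then taking the simple pole at $\rho_\alpha=a_\alpha v$. By (3.2) and Lemma 3 the result is
$$R_d(\lambda)\,w^{|d|}\ Z^\lambda_{\rm vort}(w^{-1})\ \mathrm{Res}_\lambda\,\mathcal Z(z,0).$$

For a flavor with $h'\ge1$, the $Y$ determinant has $h'$ vanishing factors in its denominator and $h'-1$ in its numerator. All of them equal $1-av/\rho$, so their cancellation produces no sign. The remaining factors give $\mathrm{Res}_\lambda\mathcal Z(z,0)=Z^\lambda_{\rm pert}$. This proves (3.3). ∎

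## 4 Wall-Crossing of Vortex Partition Functions

### 4.1 Sums over partitions

Put $q_1=q$ and $q_2=1/u$, so that $q_1q_2=v^2$. Define $K(y)=H(y/q)/H(y)=K_0(y)K_1(y)$, where
$$K_0=\frac{(1-y)^2(1-v^2y)(1-y/v^2)}{\prod_{i=1,2}(1-q_iy)(1-y/q_i)},\qquad K_1=\frac{(1-q_1y/v)(1-q_2y/v)}{(1-vy)(1-y/v)} .$$
Both factors are invariant under $y\to1/y$ and equal 1 at $0$ and $\infty$.

A *framing* is a function
$$f(y)=f(\infty)\prod_{\mu=1}^M\frac{(1-g_\mu/y)(1-p_\mu/vy)}{(1-p_\mu/y)(1-p_\mu/v^2y)}.\tag{4.1}$$
We call the $p_\mu$ its seeds and the $g_\mu$ its free zeros. The function $f^\vee(y)=f(1/y)$ is again a framing, with seeds $v^2/p_\mu$ and free zeros $1/g_\mu$.

Identify an $M$-tuple of partitions with the set $\Lambda$ of its boxes $p_\mu q_1^iq_2^j$, where $i,j\ge0$. For generic seeds, set $c_\emptyset=1$ and
$$c_{\Lambda\cup\phi}=-\omega_1\,c_\Lambda\,\mathop{\rm Res}_{y=\phi}f_\Lambda(y)\frac{dy}y,\qquad f_\Lambda(y)=f(y)\prod_{\phi'\in\Lambda}K(y/\phi').$$
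This is an iterated simple residue, independent of the order in which the boxes are added. Put
$$Z[f]=\sum_\Lambda c_\Lambda w^{|\Lambda|}.$$

We need the denominators of $c_\Lambda$. Let $\chi_\mu$ be the sum of the monomials $q_1^iq_2^j$ of the $\mu$-th partition. By [23, Theorem 2.11],
$$\mathsf N_{\mu\nu}=\frac{p_\nu}{p_\mu}\big[\bar\chi_\mu+q_1q_2\chi_\nu-(1-q_1)(1-q_2)\bar\chi_\mu\chi_\nu\big]$$
is a sum of monomials with positive coefficients. For $\mu=\nu$ these are $q_1^{-i}q_2^{j+1}$ and $q_1^{i+1}q_2^{-j}$, where $i,j\ge0$ are the arm and leg lengths of a box.

Collecting linear factors shows that, up to a monomial, $c_\Lambda$ is the product of the following.

- The factor $\prod_{\mu}\prod_{\phi\in\Lambda}(1-g_\mu/\phi)$.
- For each pair $\mu<\nu$, the factor
$$\prod_{t\in\mathsf N_{\mu\nu}}\frac{1-t/v}{(1-t)(1-t/v^2)}.\tag{4.2}$$
- For each $\mu$, a function of $q_1,q_2,v$. Its denominators are $1-t$ with $t\in\mathsf N_{\mu\mu}$, and factors of the form $1-vq_1^iq_2^j$.

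In particular, $c_\Lambda$ is regular when the ratio of two seeds is an odd power of $v$ times a power of $u$.

For a diagram $\lambda$, put
$$f^\lambda(y)=\frac xvF(y)\prod_{z\in\lambda}H(y/z).$$
Its *divisor*, meaning the formal sum of its poles minus its zeros, is $(\Phi-P\mathsf W)/q$. Summing the geometric series in $\mathsf W$ shows that $f^\lambda$ is a framing with $M=2N_f$ and
$$\begin{gathered}\text{seeds}\ \ a_\alpha u^{h_\alpha-1},\ a_\alpha vu^{h'_\alpha-1};\qquad\text{free zeros}\ \ a_\alpha v/u,\ 1/b_\alpha;\\ f^\lambda(0)=V,\qquad f^\lambda(\infty)=u/V.\end{gathered}\tag{4.3}$$

**Proposition 5.** $Z^\lambda_{\rm vort}=Z[f^\lambda]$.

*Proof.* Move the second columns as in Lemma 3. Integers $d$ that are non-negative and increase up the columns correspond to the partitions $\Lambda=\{z_jq^k:0\le k<d_j\}$.

With $s_j=z_jq^{d_j}$, we have $f_\Lambda(y)=(x/v)F(y)\prod_iH(y/s_i)$. Also $\mathrm{Res}_{y=1}H\,dy/y=-v/(x\omega_1)$. Adding a box therefore multiplies $c_\Lambda$ by $F(s_j)\prod_{i\ne j}H(s_j/s_i)$. Thus $c_\Lambda=R_d$.

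The displaced function differs from the framing obtained by replacing $av$ with $\rho$ in (4.3). The extra factor has divisor $(\rho/v-a+a/v-\rho/v^2)/u$, and it tends to 1 at every box as $\rho\to av$. By Lemma 3, the partitions that fit inside the columns sum to $Z^\lambda_{\rm vort}$.

It remains to discard the other partitions. One that extends below the second column contains the free zero $av/u$, so its weight vanishes.

Suppose that only the first column is exceeded. Extend both columns far downwards, keeping their tops fixed. In $c_\Lambda$ this only replaces the free zero $av/u$ by a distant one. In the extended diagram $d_{-1}>e_{-1}=0$, so the weight vanishes by Lemma 3. The distant zero contributes a non-zero factor, so the original weight vanishes too. ∎

### 4.2 The wall-crossing formula

**Theorem 6.** *For every framing, as power series in $w$,*
$$\frac{Z[f]}{Z[f^\vee]}=\frac{\Omega(f(0)\,w)}{\Omega(f(\infty)\,w)}.$$

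Each coefficient is a rational function of the parameters. For the proof we may therefore take $q_1,q_2$ generic and inside the unit disc.

The usual proof by a contour integral on a torus is unavailable. The poles of $K$ with weights $q_1,q_2,1/v,1/v$ form a closed cycle, so these weights cannot all lie in the disc. Instead we compare the poles of the two sums in the seeds.

**Lemma 7.** *In the seeds, each coefficient of $Z[f]$ and $Z[f^\vee]$ has at most simple poles, located at*
$$p_\nu=p_\mu A_1A_2,\qquad A_i=q_i^{k_i},\qquad k_1,k_2\ge1.$$
*Let $f^\flat$ be the framing at this point with $p_\mu,p_\nu$ replaced by $p_\mu A_1,p_\mu A_2$, and with the other data unchanged. Then, with one and the same $\kappa$,*
$$\mathrm{Res}\,Z[f]=\kappa\,w^{k_1k_2}Z[f^\flat],\qquad\mathrm{Res}\,Z[f^\vee]=\kappa\,w^{k_1k_2}Z[(f^\flat)^\vee].$$

*Proof. Step 1: a regularity criterion.* For a symmetric function $T$ of $k$ variables, put
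$$\mathcal L(p;T)=\sum_{|\Lambda|=k}\mathrm{Res}_\Lambda\ \frac{T(s)\prod_{i<j}K_0(s_i/s_j)}{\prod_{j,\mu}(1-p_\mu/s_j)}.$$
After rescaling we may assume $|p_\mu|<1$.

Let $T$ be a polynomial. The factors that can produce new poles in Lemma A have divisor
$$\sum_\mu p_\mu-(1-q_1)(1-q_2)\sum_{\phi\in\Lambda}\phi .$$
This is the sum of the addable boxes minus $q_1q_2$ times the sum of the removable boxes. So the lemma applies, and its remainder vanishes as the radius tends to zero. Hence $\mathcal L$ is $1/k!$ times the integral over the unit torus, and is regular in $p$.

Now let $T$ be rational with symmetric denominator $D$. Put $\mathcal X=\{p_\mu q_1^iq_2^j:0\le i,j<k\}$, and suppose that $D$ does not vanish on $\mathcal X^k$. The polynomial
$$T\Big(1-\prod_{\sigma\in\mathcal X^k}\big(1-D/D(\sigma)\big)\Big)$$
has regular coefficients and agrees with $T$ on $\mathcal X^k$. So $\mathcal L(p;T)$ is again regular, and is given by a torus integral.

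The coefficient of $w^k$ in $Z[f]$ is $(-\omega_1)^k\mathcal L(p;T)$, where $D$ is made of the factors $s_j$, $s_i-vs_j$ and $v^2s_j-p_\mu$. By (4.2), poles can occur only at $p_\nu/p_\mu\in q_1^{\mathbb Z}q_2^{\mathbb Z}$. At a generic such point, $D$ vanishes on $\mathcal X^k$ only if $p_\nu/v^2$ is a possible box of the $\mu$-th partition, or conversely. These are the stated locations.

*Step 2: the residue.* Take $\mu=1$ and $\nu=2$. Let $\Box$ be the $k_1\times k_2$ rectangle with first box $p_1$ and last box $\phi_*=p_1A_1A_2/v^2$.

Replace the pole $p_2/v^2$ of $f$ by an independent variable $y_0$. On a small circle around $y_0=\phi_*$, Step 1 shows that the sum is regular in $p_2$. Inside the circle its only pole is the simple one at $y_0=\phi_*$, which comes from the sets $\Lambda\supset\Box$. By Cauchy's formula, the sum is this polar term plus a function regular in $(y_0,p_2)$.

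The polar term is that of $c_\Box$, multiplied by $\sum_{\Lambda\supset\Box}c_\Lambda/c_\Box$. The latter weights are iterated residues built from $f_\Box$. At $y_0=\phi_*$, the first two seeds and the rectangle contribute to $f_\Box$ the divisor
$$p_1(A_1+A_2)(1-v^{-1}+v^{-2})+(p_2-p_1A_1A_2)(1-v^{-1}).$$

Apply Lemma A to the family of sets $\Lambda\setminus\Box$, with the polynomial replacement of Step 1. It identifies the sum with an $\mathcal L$ whose seeds are $p_1A_1,p_1A_2,p_2,p_3,\dots$. The denominator of its test function does not vanish on the corresponding $\mathcal X$, even at $p_2=p_1A_1A_2$. At that point the second term of the divisor cancels and the seed $p_2$ drops out. What remains is $Z[f^\flat]$.

Restoring $y_0=p_2/v^2$ gives the first formula, with $\kappa=\mathrm{Res}\,c_\Box[f]$.

*Step 3: equality of the constants.* Apply the same argument to $f^\vee$, with the rectangle at the seed $v^2/p_2$. At the pole, the inverses of its boxes form $\Box$. Write $f=f_0f_1$, where
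$$f_0(y)=y\prod_{\mu=1,2}\frac{y-p_\mu/v}{(y-p_\mu)(y-p_\mu/v^2)}.$$
The function $f_0$ is invariant under $y\to p_1p_2/v^2y$, so it gives the two rectangles equal weights. The function $f_1$ is regular on $\Box$, and at the pole it contributes $\prod_{\phi\in\Box}f_1(\phi)$ to both. ∎

*Proof of Theorem 6.* Rescale $w$ so that $f(\infty)=1$. Write $\mathcal R[f]=Z[f]/Z[f^\vee]$, and put $\beta_\mu=vg_\mu/p_\mu$, so that $f(0)=\prod_\mu\beta_\mu$.

For $M=1$ the ratio is a series $\mathcal R_\beta(w)$ whose coefficients are polynomials in $\beta$. We have $\mathcal R_1=1$, because $f$ is then invariant under $y\to p^2/v^2y$.

We prove $\mathcal R[f]=\mathcal R_{f(0)}$ by induction on the order $k$ in $w$. Scale $(p_1,g_1)$ by a common factor $t$, which leaves $f(0)$ fixed, and consider the coefficient of $w^k$ in
$$Z[f]-\mathcal R_{f(0)}Z[f^\vee].$$
Since $f^\flat(0)=f(0)$, Lemma 7 and the induction hypothesis show that its residues in $t$ vanish. It has finite limits at $t=0$ and $t=\infty$, because $K\to1$ there. It is therefore independent of $t$.

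Let $f_{\rm rest}$ be $f$ with the factor $\mu=1$ removed. Sending $t\to\infty$ gives, through order $k$,
$$\mathcal R[f](w)=\mathcal R_{\beta_1}(w)\,\mathcal R[f_{\rm rest}](\beta_1w).\tag{4.4}$$

Take $M=2$. Exchanging $g_1$ and $g_2$ leaves $f$ unchanged, but replaces $(\beta_1,\beta_2)$ by $(\beta_2p_2/p_1,\ \beta_1p_1/p_2)$. Since $p_2/p_1$ is arbitrary, the right side of (4.4) depends only on $\beta_1\beta_2$. Using $\mathcal R_1=1$, we obtain
$$\mathcal R_{\beta_1}(w)\,\mathcal R_{\beta_2}(\beta_1w)=\mathcal R_{\beta_1\beta_2}(w)$$
through order $k$. Together with (4.4), this completes the induction for all $M$.

Setting $\beta_2=0$ proves the theorem with the series $\tilde\Omega=1/\mathcal R_0$ in place of $\Omega$. One example now determines $\tilde\Omega$.

Take $N_f=1$, $h=h'=1$, $a=1$ and $b=v^2$, so that $V=1$. By (4.3), $(f^\lambda)^\vee$ has seeds $v^2,v$ and free zeros $u/v,v^2$. These are the data of an empty diagram, so $Z[(f^\lambda)^\vee]=1$ by Proposition 5. Hence $Z^\lambda_{\rm vort}=\tilde\Omega(w)/\tilde\Omega(uw)$.

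Appendix B shows that $Z^\lambda_{\rm vort}=\Omega(w)/\Omega(uw)$. This ratio determines a power series with constant term 1, so $\tilde\Omega=\Omega$. ∎

## 5 Proof of the Dualities

### 5.1 Higgs vacua

We now return to $|u|,|v|<1$ and specialize (3.3).

**Case (i).** Here $q=u^{n+1}$. Every $c_\Lambda[f^\lambda]$ is regular on this locus, for the following reasons.

- The monomials of $\mathsf N_{\mu\mu}$ are $q^{-i}u^{-j-1}$ and $q^{i+1}u^j$, whose moduli differ from 1.
- For two columns of one flavor, the denominators in (4.2) have the form $1-vu^j$. So do the remaining single-column denominators. They are non-zero because $v\notin u^{\mathbb Z}$.
- Different flavors are generic.

By appendix A.2, the continued vortex functions are regular as well. Whether a diagram contributes is therefore decided by $Z_{\rm pert}$ alone.

Put $c=h-h'$. Summing geometric series, the part of $\mathsf E(\mathsf W)$ that involves one flavor and is independent of $b$ equals $\mathsf S-q\overline{\mathsf S}$, where
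$$\mathsf S=\sum_{i=1}^{c}u^i+\sum_{i=1}^{h'}u^i+v^{-1}\sum_{i=c+1}^{h}u^i+v\sum_{i=0}^{c-1}u^{-i}.$$
The last two sums give finite non-zero factors of $Z_{\rm pert}$. For $i\ge1$, the factor $\Gamma(u^i)$ is finite, and it vanishes exactly when $n+1$ divides $i$. A diagram thus contributes precisely when, for every flavor,
$$h'\le n,\qquad h-h'\le n.\tag{5.1}$$

Since $u^n=v^2$, the part of the first column above height $n$ can be drawn as a third column. Then (5.1) describes the Young diagrams in an $n\times3$ rectangle whose first column is full whenever the third is non-empty. These are the Higgs vacua identified with growing trees in [3], so this proves their rule for every rank.

**Case (ii).** The vortex coefficients are polynomials in $b_\alpha$, apart from powers of $\gamma$. The factors $\Gamma(b_\alpha a_\alpha u^i)=\Gamma(qu^{i-l_\alpha})$ of $Z_{\rm pert}$ vanish at $i=l_\alpha$, and no factor has a pole. The contributing diagrams are those with $h'_\alpha\le h_\alpha\le l_\alpha$.

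In each case there is a largest diagram, with box sum $\mathsf W_*$. Its heights are $(2n,n)$ in (i) and $(l_\alpha,l_\alpha)$ in (ii). In particular, $I=0$ when $\hat N<0$.

### 5.2 Matching the two theories

Define the dual diagram $\hat\lambda$ by
$$(\hat h,\hat h')=(2n-h,\ n-h')\ \ \text{in (i)},\qquad(\hat h,\hat h')=(l-h',\ l-h)\ \ \text{in (ii)}.$$
This is a bijection between the contributing diagrams of the two theories. In both cases
$$\hat{\mathsf W}=q(\overline{\mathsf W}_*-\overline{\mathsf W}).$$

**Vortex parts.** For each flavor, $(f^\lambda)^\vee$ has
$$\text{seeds}\ \ \frac q{au^h},\ \frac q{avu^{h'}};\qquad\text{free zeros}\ \ \frac u{av},\ b .$$
Substituting $\hat a,\hat b,\hat h,\hat h'$ into (4.3) gives the same lists. The two framings are therefore proportional. The product of the values at $0$ and $\infty$ is $u$ for each of them, so $\hat V=\pm u/V$, and our choice of sign makes them equal.

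Proposition 5 and Theorem 6 now give
$$Z^\lambda_{\rm vort}(w)=\frac{\Omega(Vw)}{\Omega(uw/V)}\,\hat Z^{\hat\lambda}_{\rm vort}(w).\tag{5.2}$$
This identity of convergent series extends to the meromorphic continuations.

**Perturbative parts.** Equality of the divisors of the two framings, together with $\overline P=-P/q$, gives
$$\hat\Phi=q^2\overline\Phi+qP\,\overline{\mathsf W}_*.$$
Put $\mathsf W'=\mathsf W_*-\mathsf W$. Then
$$\begin{aligned}\hat{\mathsf E}(\hat{\mathsf W})&=\mathsf W'(q\overline\Phi+P\overline{\mathsf W}_*)-\overline{\mathsf W}{}'(\Phi-P\mathsf W_*)-P\,\mathsf W'\overline{\mathsf W}{}'\\&=\mathsf E(\mathsf W)-\mathsf E(\mathsf W_*).\end{aligned}\tag{5.3}$$

In (i), $\mathsf W_*=\mathsf H\sum_\alpha a_\alpha$ with $\mathsf H=\sum_{s=0}^{n-1}\sum_{t=0}^2u^sv^t$. This polynomial satisfies $P\mathsf H=1-v^6$ and $v^6\overline{\mathsf H}=q\mathsf H$. The terms of $\mathsf E(\mathsf W_*)$ without $b$ therefore cancel, leaving
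$$\mathsf E(\mathsf W_*)=\sum_{\alpha,\beta}\big(\mathsf H\,a_\alpha b_\beta-q\,\overline{\mathsf H}/a_\alpha b_\beta\big).$$
This is the contribution of the mesons in Theorem 1(i).

In (ii), $\Phi=(1-u)\mathsf W_*/(1+v)$. Direct substitution gives $\mathsf E(\mathsf W_*)=0$.

Multiply (5.2) at $w$ and at $w^{-1}$, and combine the result with (5.3). This proves the identity for each vacuum. Summing over $\lambda$ proves Theorem 1. ∎

## A Contour Integrals and Continuation

### A.1 Shrinking the contours

Let $G$ be a symmetric meromorphic function on $(\mathbb C^*)^N$. Assume that its poles lie on a locally finite family of divisors $s_j=\phi$ with $|\phi|\neq1$, and $s_i=ts_j$ with $|t|<1$. For a finite set $\Lambda$, let $G_\Lambda$ be the residue at the points of $\Lambda$, taken in order of decreasing modulus with measure $ds/s$.

**Lemma A.** *Let $\mathcal C\ni\emptyset$ be a family of finite subsets of the unit disc with the following property. For $\Lambda\in\mathcal C$, every pole $s_j=\phi$ of $G_\Lambda$ in the disc with $|\phi|\le\min_{\phi'\in\Lambda}|\phi'|$ is simple, and $\Lambda\cup\{\phi\}$ is a strictly larger member of $\mathcal C$. Then, for generic $r<1$,*
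$$\frac1{N!}\oint_{|s_j|=1}G=\sum_{\substack{\Lambda\in\mathcal C,\ |\Lambda|\le N\\ \Lambda\subset\{|\phi|>r\}}}\frac1{(N-|\Lambda|)!}\oint_{|s_j|=r}G_\Lambda .$$

*Proof.* Decrease the common radius of the free variables. Their ratios have modulus 1, so the divisors $s_i=ts_j$ between them are never met.

When the radius reaches fixed poles, move the circles across one at a time. Each variable either passes or leaves a simple residue, and no pole is used twice. Poles of equal modulus do not interfere, since $|t|\ne1$.

A set of $k$ poles can be assigned to the variables in $N!/(N-k)!$ ways. ∎

The residue $G_\Lambda$ is an integral over a small torus around $\Lambda$. The only condition on its radii is that, for each divisor $s_i=ts_j$ through $\Lambda$, the circle of $s_j$ be much smaller than that of $s_i$. Any order of residues that respects these conditions gives the same result. We used this freedom in sections 3.3 and 4.1.

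### A.2 Continuation of the vortex sums

Fix a compact set of parameters and a large integer $k_*$. Arrange $0$ and the $N$ vortex numbers in increasing order. Split the sum into finitely many sectors, in each of which the order is fixed and every consecutive gap either has a fixed value below $k_*$ or runs over all integers $\ge k_*$. Admissibility is constant on each sector.

Write each finite product in $R_d$ as a ratio of infinite $q$-Pochhammer symbols. In a sector with free gaps $k_i$, this gives
$$R_d\,w^{|d|}=C\prod_i(\eta_iw^{n_i})^{k_i}\ \mathcal G(q^{k_1},q^{k_2},\dots).$$
Here $n_i\ge1$, the $\eta_i$ are monomials in $\gamma$ and $v/x$, and $C$ is independent of the gaps. For large $k_*$, the function $\mathcal G$ is holomorphic and non-vanishing on the polydisc of radius $|q|^{k_*-1}$. In particular, $C$ is regular wherever the terms $R_d$ are.

Expand $\mathcal G(\xi)=\sum_j\mathcal G_j\xi^j$ and sum the geometric series. The sector contributes
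$$C\sum_j\mathcal G_j\prod_i\frac{(\eta_iw^{n_i}q^{j_i})^{k_*}}{1-\eta_iw^{n_i}q^{j_i}} .$$
This converges locally uniformly away from the displayed poles, all of which depend on $w$. It provides the meromorphic continuation. It also shows that, for generic $w$, we may specialize the other parameters wherever the coefficients are regular.

## B The $U(2)$ Vortex Sum

Take $N_f=1$, $h=h'=1$, $a=1$ and $b=v^2$, with vortex numbers $d$ and $d+j$. The definition of $R_d$ gives
$$Z_{\rm vort}=\sum_{j\ge0}w^j\frac{(q/v)_j(v^2)_j}{(v)_j(q)_j}\ {}_2\phi_1(v^2,v^3q^j;vq^{j+1};q,uw^2).$$

Heine's transformation [24, (III.3)] states
$${}_2\phi_1(A,B;C;q,z)=\frac{(ABz/C)_\infty}{(z)_\infty}\,{}_2\phi_1(C/A,C/B;C;q,ABz/C).$$
It turns the sum into
$$\frac{(v^2w^2)_\infty}{(uw^2)_\infty}\sum_{j,d\ge0}w^j(v^2w^2)^d\,\frac{(v^2)_j(u)_d}{(q)_j(q)_d}\,\frac{1-vq^j}{1-v}\,\frac{(q/v)_{j+d}}{(qv)_{j+d}} .$$

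Since $|q/v|<1$, the $q$-binomial theorem gives
$$\frac{(q/v)_e}{(qv)_e}=\frac{(q/v)_\infty}{(qv)_\infty}\sum_{i\ge0}\frac{(v^2)_i}{(q)_i}\Big(\frac{q^{e+1}}v\Big)^i .$$
Insert this with $e=j+d$. For small $w$ the sums over $j$ and $d$ separate, and the same theorem evaluates them:
$$Z_{\rm vort}=\frac{(q/v,\,qw^2,\,qv^2w)_\infty}{(uw^2,\,qv,\,w)_\infty}\sum_{i\ge0}(1+vwq^i)\frac{(v^2w^2,\,v^2,\,w)_i}{(q,\,qw^2,\,qv^2w)_i}\Big(\frac qv\Big)^i .$$

The $q$-Dixon sum [24, (II.13)] states
$$\sum_{i\ge0}\frac{1+Aq^i}{1+A}\,\frac{(A^2,B,C)_i}{(q,\,qA^2/B,\,qA^2/C)_i}\Big(\frac{qA}{BC}\Big)^i=\frac{(qA^2,\,qA/B,\,qA/C,\,qA^2/BC)_\infty}{(qA^2/B,\,qA^2/C,\,qA,\,qA/BC)_\infty}.$$
With $A=vw$, $B=v^2$ and $C=w$, we obtain
$$Z_{\rm vort}=\frac{(uvw)_\infty(qw)_\infty}{(w)_\infty(vw)_\infty}\,\frac{(v^2w^2)_\infty}{(uw^2)_\infty}=\frac{\Omega(w)}{\Omega(uw)} .$$
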